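\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Newton}{\mathrm{Newton}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Vertices of Schubitopes without Repetition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{\sc Abstract.}
Fan and Guo attached to each permutation a vertex of a given Schubitope and
proved that all vertices arise in this way. They asked when two permutations
give the same vertex, and whether their Bruhat order description for key
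polynomials has an analogue for Schubert polynomials. We answer both
questions. For every diagram, the vertices are in bijection with the diagrams
below it that admit no $2\times2$ interchange, the permutations giving a vertex
form an explicit interval in the weak order, and there is an explicit smallest
lower Bruhat interval giving all vertices. For a Schubert polynomial, the
vertices are generated, each exactly once, by successive choices in Bruhat
intervals of compositions, and they are recognized in one pass through the
Rothe diagram. The underlying results hold for Minkowski sums of Demazure
polytopes of any finite reflection group.

\section{Introduction}

Our goal is a description of the vertices of a Schubitope in which every vertex
occurs exactly once. These polytopes were defined by Monical, Tokcan and Yong
\cite{MTY}. By a theorem of Fink, M\'esz\'aros and St.\,Dizier \cite{FMS}, they
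include the Newton polytopes of all Schubert polynomials and key polynomials.
Fan and Guo \cite{FG} constructed a surjection from the symmetric group onto the
vertex set of any Schubitope, and deduced that for a key polynomial the
vertices form a lower Bruhat interval. A remark in \cite[Section 1]{FG} leaves
two problems open: to decide when two permutations give the same vertex, and to
find a similar Bruhat order description for Schubert polynomials. We solve both
problems.

For subsets $T,C$ of $[n]=\{1,\ldots,n\}$, write $T\le C$ if $|T|=|C|$ and
\[
|T\cap[i]|\ge|C\cap[i]|\quad\text{for all } i.
\]
The sets $T\le C$ are the bases of a matroid, the Schubert matroid of $C$. A
diagram $D=(D_1,\ldots,D_m)$ is a sequence of subsets of $[n]$. It is drawn with
a box in row $i$ and column $j$ when $i\in D_j$, row $1$ being at the top. Write
$B\le D$ if $B_j\le D_j$ for all $j$. Let $e_T\in\mathbb{R}^n$ be the indicator
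vector of $T$, and let $\wt(B)=e_{B_1}+\cdots+e_{B_m}$. By \cite{FMS}, the
Schubitope of $D$ is the Minkowski sum
\begin{equation}\label{mink}
\mathcal{S}_D=\sum_{j=1}^m\conv\{e_T\colon T\le D_j\},
\end{equation}
and we take this as its definition.

We recall the rule of Fan and Guo. Let $C$ be a column and $w=w_1\cdots w_n\in
S_n$. For $k=1,\ldots,n$, place $w_k$ in the highest vacant box of $C$ whose row
index is at least $w_k$, and discard $w_k$ if no such box exists. Let $F_w(C)$
be the set of numbers that get placed, and set
\[
F_w(D)=(F_w(D_1),\ldots,F_w(D_m)),\qquad x(w)=\wt(F_w(D)).
\]
Then $\{x(w)\colon w\in S_n\}$ is the vertex set of $\mathcal{S}_D$
\cite[Theorem 1.1]{FG}.

To remove the repetitions, let $B\le D$. We write $p\to q$ if there is a column
$j$ such that
\[
p\in B_j,\qquad q\notin B_j,\qquad (B_j\setminus\{p\})\cup\{q\}\le D_j.
\]
The last condition is automatic when $p>q$. Call $B$ \emph{rigid} if there are
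no $p,q$ with both $p\to q$ and $q\to p$. In other words, no interchange
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)\leftrightarrow
\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
in the sense of Ryser \cite{Rys} turns $B$ into another diagram $B'\le D$.
An inversion of $w$ is a pair $(a,b)$ with $a<b$ such that $b$ precedes $a$ in
$w$. The (right) weak order $\preceq$ is given by inclusion of inversion sets,
and $\le$ denotes the Bruhat order.

\begin{theo}\label{A}
Let $D$ be any diagram.
\begin{itemize}
\item[(1)] The map $B\mapsto\wt(B)$ is a bijection from the rigid diagrams
$B\le D$ to the vertices of $\mathcal{S}_D$.

\item[(2)] Let $B$ be rigid. Then $x(w)=\wt(B)$ if and only if $p$ precedes $q$
in $w$ whenever $p\to q$. These permutations form an interval
$[\sigma_B,\tau_B]$ in the weak order. A pair $a<b$ is an inversion of
$\sigma_B$ exactly when there is a decreasing path $b\to\cdots\to a$, and it is
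a non-inversion of $\tau_B$ exactly when there is an increasing path
$a\to\cdots\to b$.

\item[(3)] Each vertex equals $x(w)$ for exactly one permutation $w$ with the
following property: whenever $w_k>w_{k+1}$, some column of $F_w(D)$ contains
$w_k$ but not $w_{k+1}$.
\end{itemize}
\end{theo}

For example, let $D=(\{2\},\{1,3\},\{3\})$, abbreviated to $(2,13,3)$. The
diagram $(1,12,3)$ is not rigid, since its second column gives $2\to3$ and its
third column gives $3\to2$. Five of the twelve diagrams $B\le D$ are rigid:
\[
\begin{array}{c|ccccc}
B&(1,12,1)&(1,13,1)&(2,12,2)&(1,13,3)&(2,13,3)\\ \hline
\wt(B)&(3,1,0)&(3,0,1)&(1,3,0)&(2,0,2)&(1,1,2)\\
w&123&132&213,\,231&312&321
\end{array}
\]

We turn to the second problem. The Newton polytope of the key polynomial
$\kappa_\alpha$ is the Schubitope of the skyline diagram, with columns
$\{i\colon\alpha_i\ge j\}$. Its vertices are the compositions $\beta\le\alpha$
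\cite[Theorem 1.2]{FG}. Here $\le$ is the Bruhat order on the rearrangements of
$\alpha$, which by the tableau criterion \cite[Section 2.6]{BB} is given by
\begin{equation}\label{tab}
\beta\le\alpha\iff
\{i\colon\beta_i>h\}\le\{i\colon\alpha_i>h\}\ \text{ for all } h\in\mathbb{Z}.
\end{equation}
For $z\in S_n$, the Newton polytope $\Newton(\Sch_z)$ of the Schubert
polynomial $\Sch_z$ is the Schubitope of the Rothe diagram $D(z)$, whose $j$-th
column is $\{i<z^{-1}(j)\colon z_i>j\}$.

The diagram $B=D$ has no increasing arrows, so it is rigid. Write
$\delta(D)=\sigma_D$.

\begin{theo}\label{B}
Let $D$ be any diagram and $u\in S_n$. Then $\{x(v)\colon v\le u\}$ is the
whole vertex set of $\mathcal{S}_D$ if and only if $u\ge\delta(D)$. For a Rothe
diagram we have $\delta(D(z))=z^{-1}\hat z$, where $\hat z$ is the least
$132$-avoiding permutation with $z\preceq\hat z$.
\end{theo}

For a skyline diagram, this gives back the vertex set
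$\{\beta\colon\beta\le\alpha\}$. For a Rothe diagram one can do better, and list
the vertices without running over permutations at all. Given
$\gamma\in\mathbb{Z}^n$, arrange the indices $i\in[n]$ in decreasing order of
$\gamma_i$. Let $w^-$ (resp., $w^+$) be the permutation obtained when tied
indices are put in increasing (resp., decreasing) order. For a column $C$, set
$T^\pm(\gamma,C)=F_{w^\pm}(C)$, and define the Bruhat interval
\[
I(\gamma,C)=\{\beta\in\mathbb{Z}^n\colon
\gamma+e_{T^-(\gamma,C)}\le\beta\le\gamma+e_{T^+(\gamma,C)}\}.
\]
Following Reiner and Shimozono \cite{RS}, a diagram is \emph{\%-avoiding} if, for
all $j<k$, every element of $D_j\setminus D_k$ is smaller than every element of
$D_k\setminus D_j$. Skyline diagrams and Rothe diagrams are \%-avoiding.

\begin{theo}\label{C}
Let $D=(D_1,\ldots,D_m)$ be a Rothe diagram, or more generally a \%-avoiding
diagram.
\begin{itemize}
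\item[(1)] Start from $\gamma^{(m+1)}=0$, and for $j=m,\ldots,1$ choose any
\[
\gamma^{(j)}\in I(\gamma^{(j+1)},D_j).
\]
These intervals are never empty. The resulting vectors $\gamma^{(1)}$ are the
vertices of $\mathcal{S}_D$, and each vertex arises from exactly one sequence of
choices.

\item[(2)] Given $\beta\in\mathbb{Z}^n$, set $\beta^{(1)}=\beta$ and
$\beta^{(j+1)}=\beta^{(j)}-e_{T^+(\beta^{(j)},D_j)}$. Then $\beta$ is a vertex of
$\mathcal{S}_D$ if and only if $\beta^{(m+1)}=0$ and
$T^-(\beta^{(j)},D_j)=T^+(\beta^{(j)},D_j)$ for $1\le j\le m$.
\end{itemize}
\end{theo}

For example, the nonempty columns of $D(13254)$ are $D_2=\{2\}$ and
$D_4=\{4\}$. Column $4$ offers the interval $\{10000,01000,00100,00010\}$. For
these four choices, column $2$ offers the intervals
\[
\{20000\},\qquad\{02000\},\qquad\{10100,01100\},\qquad\{10010,01010\}.
\]
These are the six vertices for
$\Sch_{13254}=(x_1+x_2)(x_1+x_2+x_3+x_4)$. The remaining exponent $11000$ fails
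the test in (2) at column $2$.

The hypothesis of Theorem \ref{C} cannot be dropped: for the two columns $\{2\}$
and $\{1,3\}$, in either order, the procedure misses the vertex $(1,1,1)$. Nor
can the successive intervals be replaced by a single interval of compositions,
even after an affine change of coordinates.

\begin{prop}\label{D}
\begin{itemize}
\item[(1)] The vertices of $\mathcal{S}_D$ are rearrangements of one composition
if and only if the columns of $D$ are totally ordered by inclusion.
\item[(2)] For $z=12436785$, the polytope $\Newton(\Sch_z)$ is not affinely
isomorphic to the convex hull of any subset of an orbit of a finite reflection
group.
\end{itemize}
\end{prop}

Some special cases and relatives of our results are known. Besson, Jeralds and
Kiers \cite{BJK} extended \cite[Theorem 1.2]{FG} to a single Demazure polytope
of any finite Lie type. Lee and Masuda \cite[Section 4]{LM} proved that the
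fibers of $x$ are weak order intervals for lower Bruhat interval polytopes,
that is, for skyline diagrams with distinct row lengths. Bergeron and Pilaud
\cite{BP} proved this for interval hypergraphic polytopes, which are translates
of Schubitopes with columns of the form $[a-1]\cup\{b\}$. Theorem \ref{A} also
has a counterpart for submodule polytopes, whose vertices are detected by a
Hom-vanishing condition and correspond to intervals of torsion classes, see Fei
\cite{Fei} and Enomoto \cite{Eno}.

Dykes \cite{Dyk} showed that if an MV polytope has the same vertex at $u$ and at
the longest element, then all its vertices are labeled by elements $v\le u$.
Since $\Newton(\Sch_z)$ is an MV polytope by Sanchez \cite{San}, the ``if'' part
of Theorem \ref{B} for Rothe diagrams can also be deduced from these two papers
once $\delta(D(z))$ is identified. A general Schubitope is not an MV polytope
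\cite{San,KLZ}. We are not aware of an earlier form of Theorem \ref{C}.

The proofs go through an arbitrary finite reflection group. Section 2 contains
three lemmas on Demazure polytopes. Each of Sections 3, 4 and 5 begins with a
theorem on Minkowski sums of such polytopes, which is then applied to prove
Theorem \ref{A}, \ref{B} or \ref{C}, respectively. Proposition \ref{D} is proved
at the end of Section 5.

\section{Demazure polytopes}

Let $W$ be a finite reflection group acting on a Euclidean space $V$, with
positive roots $\Phi^+$, open fundamental chamber $\Ch$ and longest element
$w_0$. Write $s_\rho$ for the reflection in a root $\rho$, and $\rho_s$ for the
simple root of a simple reflection $s$. We refer to \cite{BB,Hum} for the
standard facts recalled here.

The inversion set $\Inv(w)$ consists of the roots $\rho\in\Phi^+$ with
$\ip{c}{\rho}<0$ for $c\in w\Ch$. The weak order $u\preceq w$ means that
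$\Inv(u)\subseteq\Inv(w)$, or equivalently that some reduced word for $w$ begins
with a reduced word for $u$. It is a lattice, and $u\preceq w$ implies $u\le w$.
An element of a finite set $X\subset V$ is called \emph{$c$-maximal} if it
maximizes $\ip{c}{\cdot}$ on $X$. A vector is dominant if it lies in the closure
of $\Ch$. If $\lambda$ is dominant and $c\in w\Ch$, then $w\lambda$ is the only
$c$-maximal element of the orbit $W\lambda$.

Let $\mu\in V$, and let $\lambda$ be the dominant vector in its orbit. Among the
elements $u$ with $u\lambda=\mu$ there are a shortest one $\sigma(\mu)$ and a
longest one $\bar\sigma(\mu)$, and
\begin{equation}\label{inv}
\begin{aligned}
\Inv(\sigma(\mu))&=\{\rho\in\Phi^+\colon\ip{\mu}{\rho}<0\},\\
\Inv(\bar\sigma(\mu))&=\{\rho\in\Phi^+\colon\ip{\mu}{\rho}\le0\}.
\end{aligned}
\end{equation}
For any such $u$, set
\[
X(\mu)=\{v\lambda\colon v\le u\}.
\]
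This does not depend on the choice of $u$, because passing to minimal coset
representatives preserves the Bruhat order. The convex hull of $X(\mu)$ is the
Demazure polytope of $\mu$, see \cite{BJK}. If $\rho\in\Phi^+$ and
$\ip{v\lambda}{\rho}<0$, then $s_\rho v<v$. Hence
\begin{equation}\label{down}
\nu\in X(\mu),\quad\rho\in\Phi^+,\quad\ip{\nu}{\rho}\le0
\quad\Longrightarrow\quad s_\rho\nu\in X(\mu).
\end{equation}

\subsection{The vertex selected by a chamber}

The first lemma is the familiar greedy choice of a subword. In type $A$, the map
$r_u$ below is the retraction of \cite[Section 3]{LM}. We include the proof
because the construction is needed afterwards.

\begin{lem}\label{greedy}
For $u,w\in W$ there is a unique element $r_u(w)\le u$ such that, for all
dominant $\lambda$ and all $c\in w\Ch$, the only $c$-maximal element of
$X(u\lambda)$ is $r_u(w)\lambda$.
\end{lem}

\begin{proof}
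Uniqueness follows by taking $\lambda\in\Ch$. Fix a reduced word $s_1\cdots s_l$
for $u$. Set $v_0=\id$ and
\begin{equation}\label{seq}
v_t=\begin{cases}
v_{t-1}s_t&\text{if $s_t$ is a left descent of $v_{t-1}^{-1}w$},\\
v_{t-1}&\text{otherwise}.
\end{cases}
\end{equation}
Then $v_l\le u$ by the subword property. We show by induction on $l$ that $v_l$
has the required property, the case $l=0$ being trivial.

Let $s=s_1$, $X=X(u\lambda)$ and $X'=X(su\lambda)$. The subword property gives
$X=X'\cup sX'$. Put $c'=v_1^{-1}c$. Since $s$ is not a left descent of
$v_1^{-1}w$, we have $\ip{c'}{\rho_s}>0$. So a $c'$-maximal element $\nu$ of $X$
satisfies $\ip{\nu}{\rho_s}\ge0$, as otherwise $s\nu\in X$ would give a larger
value. If $\nu\in sX'$, then \eqref{down} applied to $s\nu\in X'$ shows that
$\nu\in X'$. Thus $X$ and $X'$ have the same $c'$-maximal elements. By
induction, applied to $su$ and $v_1^{-1}w$, the only one is
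$v_1^{-1}v_l\lambda$. Multiplying by $v_1$, which preserves $X$, finishes the
proof.
\end{proof}

Let $\pi_\mu(w)$ denote the $c$-maximal element of $X(\mu)$ for $c\in w\Ch$. When
$w=w_0$, the first case of \eqref{seq} always occurs, so $\pi_\mu(w_0)=\mu$. The
next lemma compares different Demazure polytopes, and is the main tool for
Theorems \ref{B} and \ref{C}.

\begin{lem}\label{prefix}
If $\sigma(\mu)\preceq u$, then $\pi_\mu(r_u(w))=\pi_\mu(w)$ for all $w\in W$.
\end{lem}

\begin{proof}
Choose the reduced word for $u$ so that $s_1\cdots s_k=\sigma(\mu)$, and write
$\mu=\sigma(\mu)\lambda$. Then $\pi_\mu(w)=v_k\lambda$ and $r_u(w)=v_l$. It
suffices to show that the sequence \eqref{seq} does not change when $w$ is
replaced by $v_l$.

Call the $t$-th letter accepted if $v_t\ne v_{t-1}$. Each accepted letter lowers
the length of $v_{t-1}^{-1}w$ by one. Hence the accepted letters among
$s_t,\ldots,s_l$ form a reduced word for $v_{t-1}^{-1}v_l$, and
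$v_{t-1}^{-1}v_l\preceq v_{t-1}^{-1}w$. If $s_t$ is accepted, it is therefore a
left descent of $v_{t-1}^{-1}v_l$. If it is not accepted, then it is not a left
descent of $v_{t-1}^{-1}w$, and so not of $v_{t-1}^{-1}v_l$ either.
\end{proof}

For $W=S_n$ and $\mu$ with distinct coordinates, the following lemma is due to
Lee and Masuda \cite[Section 4]{LM}. We use their reduction to rank two.

\begin{lem}\label{interval}
For $\nu\in X(\mu)$, the set $J=\{w\colon\pi_\mu(w)=\nu\}$ is an interval in the
weak order, with least element $\sigma(\nu)$.
\end{lem}

\begin{proof}
For $c\in\sigma(\nu)\Ch$, the vector $\nu$ is $c$-maximal in its whole orbit, so
$\sigma(\nu)\in J$. Let $w\in J$, $c\in w\Ch$ and $\rho\in\Inv(\sigma(\nu))$. By
\eqref{inv} and \eqref{down}, $X(\mu)$ contains $s_\rho\nu=\nu+k\rho$ with $k>0$.
This forces $\ip{c}{\rho}<0$. Hence $\sigma(\nu)\preceq w$.

The normal cone at $\nu$ is convex and is the union of the closed chambers
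indexed by $J$. It is therefore an intersection of half-spaces bounded by
reflecting hyperplanes. Consequently, an element lying between two elements of
$J$ in the weak order belongs to $J$. It remains to prove that $J$ has only one
maximal element.

\medskip\noindent
Claim. If $w\in J$ is covered by two distinct elements $ws,ws'\in J$, then
$ws\vee ws'\in J$.
\medskip

The positive roots $\rho=w\rho_s$ and $\rho'=w\rho_{s'}$ form a simple system
for the dihedral group $W'=w\langle s,s'\rangle w^{-1}$. They do not lie in
$\Inv(w)$, which contains $\Inv(\sigma(\nu))$. So $\nu$ is the unique point of
$W'\nu$ having nonnegative inner product with both $\rho$ and $\rho'$.

For any $y\in W$ and any simple reflection $t$, both $\pi_\mu(y)$ and
$\pi_\mu(yt)$ are $c$-maximal for all $c$ in the common wall of $y\Ch$ and
$yt\Ch$. They therefore differ by a multiple of $y\rho_t$. Having the same
length, they are either equal or exchanged by $yty^{-1}$. Since $ws\vee ws'$
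lies in $w\langle s,s'\rangle$, it follows that $\nu'=\pi_\mu(ws\vee ws')$ lies
in $W'\nu$.

Suppose that $\nu'\ne\nu$. Starting from $\nu'$, keep reflecting in a root among
$\rho,\rho'$ that has negative inner product with the current point. This
process ends at $\nu$, and by \eqref{down} it stays in $X(\mu)$. The point just
before $\nu$ is $\nu-k\rho$ or $\nu-k\rho'$ with $k>0$. As $\rho\in\Inv(ws)$ and
$\rho'\in\Inv(ws')$, this contradicts $ws,ws'\in J$. The Claim follows.

We now show by downward induction that each $w\in J$ lies below only one maximal
element of $J$. Assume that $w$ is not maximal, and let $y,y'$ be maximal
elements above it. Choose covers $ws\preceq y$ and $ws'\preceq y'$ of $w$. They
belong to $J$, and so does their join. By induction, a maximal element above
this join equals both $y$ and $y'$. Taking $w=\sigma(\nu)$ proves the lemma.
\end{proof}

\subsection{Minkowski sums and Schubitopes}

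From now on, fix $\mu_1,\ldots,\mu_m\in V$, and set
\[
P=\sum_{j=1}^m\conv\,X(\mu_j),\qquad x(w)=\sum_{j=1}^m\pi_{\mu_j}(w).
\]
We call $(\nu_1,\ldots,\nu_m)$ a \emph{vertex tuple} if there is $w\in W$ with
$\nu_j=\pi_{\mu_j}(w)$ for all $j$. Every vertex of $P$ maximizes
$\ip{c}{\cdot}$ for some $c$ in an open chamber, and a sum maximizes a linear
function on $P$ exactly when each summand does so on its own polytope. Hence
$(\nu_1,\ldots,\nu_m)\mapsto\nu_1+\cdots+\nu_m$ is a bijection from the vertex
tuples to the vertices of $P$.

To obtain Schubitopes, let $W=S_n$ act on $\mathbb{R}^n$ by $we_i=e_{w_i}$, with
positive roots $e_a-e_b$ for $a<b$. Then $w\Ch$ is given by
$c_{w_1}>\cdots>c_{w_n}$, and $e_a-e_b\in\Inv(w)$ exactly when $(a,b)$ is an
inversion of $w$. Moreover, $X(e_C)=\{e_T\colon T\le C\}$. We call $T\le C$
$c$-maximal when $e_T$ is $c$-maximal in this set. By \cite[Theorem 3.3]{FG},
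\begin{equation}\label{rank}
|F_w(C)\cap\{w_1,\ldots,w_k\}|=\max_{T\le C}|T\cap\{w_1,\ldots,w_k\}|
\quad\text{for all } k.
\end{equation}
Thus $F_w(C)$ is the greedy basis of the Schubert matroid for the order $w$, that
is, $e_{F_w(C)}=\pi_{e_C}(w)$. For $\mu_j=e_{D_j}$ we therefore have
$P=\mathcal{S}_D$ by \eqref{mink}, and $x(w)$ has the same meaning as in the
Introduction.

We shall also use the local optimality criterion for matroid bases
\cite[Chapter 39]{Sch}. Call $(p,q)$ an \emph{exchange} of $T\le C$ if $p\in T$,
$q\notin T$ and $(T\setminus\{p\})\cup\{q\}\le C$. Then, for any
$c\in\mathbb{R}^n$,
\begin{equation}\label{local}
T\text{ is $c$-maximal}\iff c_p\ge c_q\text{ for every exchange $(p,q)$ of $T$}.
\end{equation}

\section{Proof of Theorem \ref{A}}

We first observe that being a vertex tuple can be tested on two summands at a
time.

\begin{theo}\label{GA}
Let $\nu_j\in X(\mu_j)$ for $1\le j\le m$, and let $[\sigma_j,\tau_j]$ be the
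weak order interval $\{w\colon\pi_{\mu_j}(w)=\nu_j\}$, so that
$\sigma_j=\sigma(\nu_j)$. Then $(\nu_1,\ldots,\nu_m)$ is a vertex tuple if and
only if $\sigma_j\preceq\tau_k$ for all $j,k$. In this case,
\[
\{w\colon x(w)=\nu_1+\cdots+\nu_m\}
=[\sigma_1\vee\cdots\vee\sigma_m,\ \tau_1\wedge\cdots\wedge\tau_m].
\]
\end{theo}

\begin{proof}
The intervals exist by Lemma \ref{interval}. An element $w$ lies in all of them
exactly when $\bigvee_j\sigma_j\preceq w\preceq\bigwedge_k\tau_k$, and such a $w$
exists exactly when $\sigma_j\preceq\tau_k$ for all $j,k$. The last assertion
holds because a vertex determines its vertex tuple.
\end{proof}

For a Schubert matroid, both ends of the interval can be written down.

\begin{lem}\label{ends}
Let $T\le C$. Then $F_w(C)=T$ if and only if $p$ precedes $q$ in $w$ for every
exchange $(p,q)$ of $T$. These permutations form the interval $[\sigma,\tau]$,
where a pair $a<b$ is an inversion of $\sigma$ exactly when $(b,a)$ is an
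exchange, and a non-inversion of $\tau$ exactly when $(a,b)$ is an exchange.
\end{lem}

\begin{proof}
The first assertion is \eqref{local} for $c\in w\Ch$. The second follows from it
once we know that permutations $\sigma$ and $\tau$ with the stated inversions
exist.

Let $a<b$. The pair $(b,a)$ is an exchange exactly when $b\in T$ and $a\notin T$.
So we may take for $\sigma$ the elements of $T$ in increasing order, followed by
the other elements in increasing order.

To construct $\tau$, cut $[n]$ into blocks of consecutive integers by making a cut
after each $i$ with $|T\cap[i]|=|C\cap[i]|$. Replacing $a\in T$ by $b\notin T$
lowers $|T\cap[i]|$ by one for $a\le i<b$ and leaves the other values unchanged.
Hence $(a,b)$ is an exchange exactly when $a\in T$, $b\notin T$, and $a,b$ lie in
the same block. Let $\tau$ list the blocks from the last to the first, and
within each block list the elements of $T$ in decreasing order, followed by the
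other elements in decreasing order. Its non-inversions are precisely the pairs
just described.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $B\le D$, and apply Theorem \ref{GA} with $\mu_j=e_{D_j}$ and
$\nu_j=e_{B_j}$. By Lemma \ref{ends}, the relation $\sigma_j\preceq\tau_k$ fails
exactly when, for some $a<b$, column $j$ gives an arrow $b\to a$ and column $k$
gives an arrow $a\to b$. So the vertex tuples are the rigid diagrams, which
proves (1).

In the weak order on $S_n$, the inversion set of a join is the transitive closure
of the union of the inversion sets. The same holds for the non-inversions of a
meet. Thus (2) follows from Theorem \ref{GA} and Lemma \ref{ends}.

For (3), let $B=F_w(D)$, and suppose that $w_k>w_{k+1}$. Swapping these two
entries changes the relative order of no other pair. By (2), the resulting
permutation lies outside $[\sigma_B,\tau_B]$ exactly when $w_k\to w_{k+1}$, that
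is, when some column of $B$ contains $w_k$ but not $w_{k+1}$. The property in (3)
therefore says that $w$ covers no element of $[\sigma_B,\tau_B]$, which means
that $w=\sigma_B$.
\end{proof}

\section{Proof of Theorem \ref{B}}

The first part of Theorem \ref{B} holds for all sums of Demazure polytopes.

\begin{theo}\label{GB}
Let $\delta=\sigma(\mu_1)\vee\cdots\vee\sigma(\mu_m)$ and $u\in W$. Then
$\{x(v)\colon v\le u\}$ is the vertex set of $P$ if and only if $u\ge\delta$.
\end{theo}

\begin{proof}
Since $\sigma(\mu_j)\preceq\delta$ for all $j$, Lemma \ref{prefix} gives
$x(w)=x(r_\delta(w))$ for every $w$. As $r_\delta(w)\le\delta$, the condition
$u\ge\delta$ is sufficient.

The vertex tuple of $w_0$ is $(\mu_1,\ldots,\mu_m)$. By Theorem \ref{GA}, every
$v$ with $x(v)=x(w_0)$ satisfies $\delta\preceq v$. If such a $v$ satisfies
$v\le u$, then $\delta\le u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
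For $\mu_j=e_{D_j}$ we have $\delta=\sigma_D=\delta(D)$. So it remains to compute
$\delta$ for $D=D(z)$. Column $z_p$ of $D(z)$ is $\{i<p\colon z_i>z_p\}$. Hence,
for $a<b$, there is an arrow $b\to a$ exactly when $(a,b)$ belongs to
\[
Q=\{(a,b)\colon a<b,\text{ and }z_a<z_p<z_b\text{ for some }p>b\}.
\]
If $(a,b),(b,b')\in Q$, then a witness $p$ for $(b,b')$ is also one for
$(a,b')$. So $Q$ is transitive, and it is the inversion set of $\delta$ by
Theorem \ref{A}(2). It follows that the inversions of
$z\delta=z_{\delta_1}\cdots z_{\delta_n}$ are those of $z$ together with the
pairs $(z_a,z_b)$ for $(a,b)\in Q$. In particular, $z\preceq z\delta$.

Let $y\succeq z$ avoid $132$, and let $(a,b)\in Q$ have witness $p$. Then $z_b$
precedes $z_p$ in $y$, so $z_a$ cannot precede $z_b$ in $y$. Hence
$z\delta\preceq y$.

Finally, suppose that $z_a,z_b,z_p$ occur in this order in $z\delta$, with
$z_a<z_p<z_b$. Since $(z_a,z_b)$ is not an inversion of $z\delta$, we have $a<b$
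and $(a,b)\notin Q$. This forces $p<b$. Then $(z_p,z_b)$ is an inversion of
$z\delta$ but not of $z$, so $(p,b)\in Q$. A witness for $(p,b)$ is also one for
$(a,b)$, a contradiction. Thus $z\delta$ avoids $132$, and $z\delta=\hat z$.
\end{proof}

Let us see how \cite[Theorem 1.2]{FG} fits in. For the skyline diagram of
$\alpha$, there is an arrow $b\to a$ exactly when $a<b$ and
$\alpha_a<\alpha_b$. So $\delta=\sigma(\alpha)$, and each $\delta^{-1}e_{D_j}$ is
dominant. For $v\le\delta$ we have $r_\delta(v)=v$, and hence
$x(v)=v\delta^{-1}\alpha$. The vertex set is therefore
$X(\alpha)=\{\beta\colon\beta\le\alpha\}$.

\section{Proof of Theorem \ref{C}}

The proof has two steps. We first show that, for a \%-avoiding diagram, each
summand of a vertex is constrained only by the sum of the later summands. We
then identify the choices allowed by this constraint with a Bruhat interval.

\subsection{Building a vertex one summand at a time}

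Call the sequence $\mu_1,\ldots,\mu_m$ \emph{separated} if there are no $j<k$ and
$\rho\in\Phi^+$ with
\[
\ip{\mu_j}{\rho}<0<\ip{\mu_k}{\rho}.
\]
For instance, this holds if $\mu_j=u_j\lambda_j$ with $\lambda_j$ dominant and
$u_1\preceq\cdots\preceq u_m$. For $\mu_j=e_{D_j}$, it says exactly that $D$ is
\%-avoiding. A Rothe diagram $D=D(z)$ has this property: if $j<k$, $a<b$,
$a\in D_k$ and $b\in D_j$, then $z_a>k>j$ and $a<b<z^{-1}(j)$, so $a\in D_j$.

\begin{theo}\label{GC}
Let $\mu_1,\ldots,\mu_m$ be separated, and let $\nu_j\in X(\mu_j)$. The following
are equivalent:
\begin{itemize}
\item[(i)] $(\nu_1,\ldots,\nu_m)$ is a vertex tuple;
\item[(ii)] $\nu_j$ is $\nu_k$-maximal in $X(\mu_j)$ for all $j<k$;
\item[(iii)] $\nu_j$ is $(\nu_{j+1}+\cdots+\nu_m)$-maximal in $X(\mu_j)$ for
all $j$.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\nu_i=\pi_{\mu_i}(w)$ for all $i$, and fix $j<k$. Put
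$u=\bar\sigma(\mu_k)$ and $v=r_u(w)$. By Lemma \ref{greedy}, $\nu_k$ is the image
under $v$ of a dominant vector, so it lies in the closure of $v\Ch$. By
\eqref{inv} and separation, $\sigma(\mu_j)\preceq u$. So Lemma \ref{prefix} gives
$\nu_j=\pi_{\mu_j}(v)$. Thus $\nu_j$ is $c$-maximal for all $c\in v\Ch$, and by
continuity for $c=\nu_k$.

(ii)$\Rightarrow$(i). Let $c=\sum_kN^k\nu_k$. For $\nu\in X(\mu_j)$ different from
$\nu_j$, regard $\ip{c}{\nu_j-\nu}$ as a polynomial in $N$. The coefficient of
$N^k$ is nonnegative for $k>j$ by (ii). It is positive for $k=j$, because $\nu$
and $\nu_j$ have the same length. Hence, for large $N$, each $\nu_j$ is the only
$c$-maximal element of $X(\mu_j)$. This remains true after a small perturbation
that moves $c$ into an open chamber.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(ii). We use induction on $m$, the case $m=1$ being vacuous. By
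induction, $(\nu_2,\ldots,\nu_m)$ satisfies (ii). Hence there is $w$ with
$\nu_k=\pi_{\mu_k}(w)$ for all $k\ge2$. Put $\nu=\pi_{\mu_1}(w)$. By
(i)$\Rightarrow$(ii), $\nu$ is $\nu_k$-maximal in $X(\mu_1)$ for every $k\ge2$.
In particular,
\[
\ip{\nu_k}{\nu_1}\le\ip{\nu_k}{\nu}\quad\text{for }2\le k\le m.
\]
By (iii), the sum of these inequalities is an equality. So each of them is an
equality, and $\nu_1$ is $\nu_k$-maximal for every $k\ge2$.
\end{proof}

\subsection{The choices for one column}

Fix $\gamma\in\mathbb{Z}^n$ and $C\subseteq[n]$. Write $T^\pm=T^\pm(\gamma,C)$ and
$L_h=\{i\colon\gamma_i=h\}$. For a vector $\beta$, let
$U_h(\beta)=\{i\colon\beta_i>h\}$. Let $M$ be the collection of $\gamma$-maximal
sets $T\le C$.

\begin{lem}\label{face}
A subset $T$ of $[n]$ belongs to $M$ if and only if
\begin{equation}\label{between}
T^-\cap L_h\le T\cap L_h\le T^+\cap L_h\quad\text{for all }h.
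\end{equation}
Both $T^-$ and $T^+$ belong to $M$, and $|M|=1$ if and only if $T^-=T^+$.
\end{lem}

\begin{proof}
Each $U_h(\gamma)$ is an initial segment of both $w^-$ and $w^+$. By
\eqref{rank}, the sets $T^\pm$ maximize $|T\cap U_h(\gamma)|$ over $T\le C$ for
all $h$ simultaneously. Up to a multiple of $(1,\ldots,1)$, the vector $\gamma$
is the sum of the $e_{U_h(\gamma)}$ over $h\ge\min_i\gamma_i$. Hence
$T^\pm\in M$, and a set $T\le C$ lies in $M$ exactly when
$|T\cap L_h|=|T^+\cap L_h|$ for all $h$. For such a $T$, applying \eqref{rank} to
the initial segments of $w^-$ and $w^+$ that end inside $L_h$ gives
\eqref{between}. Conversely, \eqref{between} gives the required cardinalities,
together with $T\le T^+\le C$. The last assertion follows from \eqref{between}.
\end{proof}

\begin{prop}\label{bruhat}
We have $I(\gamma,C)=\{\gamma+e_T\colon T\in M\}$.
\end{prop}

\begin{proof}
For any $T\subseteq[n]$, the set $U_h(\gamma+e_T)$ is the disjoint union of
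$U_h(\gamma)$ and $T\cap L_h$. By \eqref{tab} and Lemma \ref{face}, the vector
$\gamma+e_T$ lies in $I(\gamma,C)$ exactly when $T\in M$. So it remains to show
that $\beta_i-\gamma_i\in\{0,1\}$ for every $\beta\in I(\gamma,C)$ and every $i$.

Fix $\beta$ and $i$, and put $\alpha=\gamma+e_{T^+}$. By \eqref{local},
\begin{equation}\label{mono}
a<b,\quad a\notin T^+,\quad b\in T^+\quad\Longrightarrow\quad\gamma_a\le\gamma_b.
\end{equation}
Call an integer $h$ \emph{active} if there are $a,b\in L_h$ with $a\le i\le b$,
$a\notin T^+$ and $b\in T^+$. At most one integer is active. Indeed, if $(a,b)$
and $(a',b')$ are witnesses for $h$ and $h'$, then $a<b'$ and $a'<b$, so
\eqref{mono} gives $h\le h'\le h$.

Suppose that $h$ is not active, and let $k\in\{i-1,i\}$. Then $T^-\cap L_h$ and
$T^+\cap L_h$ have the same number of elements in $[k]$. For otherwise the former
would have more, and $L_h$ would contain some $a\le k$ outside $T^+$ and some
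$b>k$ in $T^+$. Since $\gamma+e_{T^-}\le\beta\le\alpha$, we obtain
$|U_h(\beta)\cap[k]|=|U_h(\alpha)\cap[k]|$ for both values of $k$. Consequently,
\begin{equation}\label{squeeze}
\beta_i>h\iff\alpha_i>h\qquad\text{whenever $h$ is not active}.
\end{equation}
In particular, $|\beta_i-\alpha_i|\le1$. We distinguish two cases.

Case 1. $i\in T^+$, so that $\alpha_i=\gamma_i+1$. If $h$ is active with witness
$(a,b)$, then $a<i$, and $h\le\gamma_i$ by \eqref{mono}. Thus $\alpha_i$ is not
active, and \eqref{squeeze} gives $\beta_i\le\alpha_i$.

Case 2. $i\notin T^+$, so that $\alpha_i=\gamma_i$. If $h$ is active with witness
$(a,b)$, then $i<b$, and $h\ge\gamma_i$ by \eqref{mono}. Thus $\alpha_i-1$ is not
active, and \eqref{squeeze} gives $\beta_i\ge\alpha_i$.

In both cases $\beta_i\in\{\gamma_i,\gamma_i+1\}$.
\end{proof}

\subsection{Proofs of Theorem \ref{C} and Proposition \ref{D}}

\begin{proof}[Proof of Theorem \ref{C}]
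(1) By Proposition \ref{bruhat}, the intervals are nonempty, and choosing
$\gamma^{(j)}$ amounts to choosing a $\gamma^{(j+1)}$-maximal set $B_j\le D_j$
and setting $\gamma^{(j)}=\gamma^{(j+1)}+e_{B_j}$. By Theorem \ref{GC}, the
sequences of choices are thus in bijection with the vertex tuples
$(e_{B_1},\ldots,e_{B_m})$, and $\gamma^{(1)}$ is the corresponding vertex.

(2) Let $\beta$ be a vertex, with $B_j$ and $\gamma^{(j)}$ as in (1). Among the
sets $T\le D_j$, the set $B_j$ is $\gamma^{(j+1)}$-maximal and is the only
$e_{B_j}$-maximal one. So it is the only $\gamma^{(j)}$-maximal one, and
$T^\pm(\gamma^{(j)},D_j)=B_j$ by Lemma \ref{face}. By induction,
$\beta^{(j)}=\gamma^{(j)}$ for all $j$. Hence $\beta$ passes the test.

Conversely, suppose that $\beta$ passes the test, and put
$B_j=T^+(\beta^{(j)},D_j)$. By Lemma \ref{face}, $B_j$ is the only
$\beta^{(j)}$-maximal set below $D_j$. As $\beta^{(j)}$ is integral, each exchange
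$(p,q)$ of $B_j$ satisfies $\beta^{(j)}_p\ge\beta^{(j)}_q+1$, that is,
$\beta^{(j+1)}_p\ge\beta^{(j+1)}_q$. By \eqref{local}, $B_j$ is
$\beta^{(j+1)}$-maximal. Since $\beta^{(m+1)}=0$, we have
$\beta^{(j+1)}=\sum_{k>j}e_{B_k}$ and $\beta=\wt(B)$. By Theorem \ref{GC},
$\beta$ is a vertex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
(1) If the columns are totally ordered by inclusion, they can be rearranged into
a skyline diagram, and \cite[Theorem 1.2]{FG} applies. For the converse, note that
$F_{\id}(C)=\{1,\ldots,|C|\}$ and $F_{w_0}(C)=C$. Hence
\[
\|x(\id)\|^2=\sum_{j,k}\min(|D_j|,|D_k|),\qquad
\|x(w_0)\|^2=\sum_{j,k}|D_j\cap D_k|.
\]
These agree only if any two columns are comparable under inclusion.

(2) The nonempty columns of $D(z)$ are $D_3=\{3\}$ and $D_5=\{5,6,7\}$. Omitting
the last coordinate, which is zero, the polytope spans the hyperplane
$x_1+\cdots+x_7=4$. It is invariant under the group $S_3\times S_4$ permuting the
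first three and the last four coordinates. By Theorem \ref{GC}, its vertices
include
\[
1001110,\qquad2001100,\qquad2101000,\qquad2110000.
\]
An orbit of a finite reflection group lies on a sphere. So an affine isomorphism
as in the statement would yield a strictly convex quadratic polynomial $f$ on the
hyperplane that vanishes at every vertex. Averaging over $S_3\times S_4$, we may
assume that
\[
f=A(x_1^2+x_2^2+x_3^2)+A'(x_4^2+\cdots+x_7^2)+g(x_1+x_2+x_3),
\]
where $\deg g\le2$. Strict convexity in the direction $e_1-e_2$ gives $A>0$.
Evaluating $f$ at the four vertices above, we find
\[
A+3A'+g(1)=4A+2A'+g(2)=5A+A'+g(3)=6A+g(4)=0.
\]
Adding these equations with coefficients $-1,3,-3,1$ gives $2A=0$, a
contradiction.
\end{proof}

\end{document}
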